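\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\Sand}{Sand}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
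\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newenvironment{pf}{\noindent{\sl Proof:}}{\hfill$\square$\medskip}

\begin{document}

\title{Groups of type $E_7$ over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garibaldi described the adjoint groups of type $E_7$ over a field of characteristic $\ne 2,3$ by means of gifts, which are algebras of degree 56 carrying a symplectic involution and a linear operator. We remove all hypotheses on the base. Over every commutative ring, three multilinear identities and the vanishing of an exterior power of the operator define a groupoid equivalent to that of the adjoint group schemes of type $E_7$.

As applications, we axiomatize the torsors under the simply connected group, and we find that the trace identity in the original definition can do the work of our last axiom when 10 is invertible, but not in characteristic 2 or 5.
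\end{abstract}

\maketitle

The twisted forms of a simple algebraic group are easiest to handle when they correspond to algebraic structures defined by identities. For type $E_7$ such structures were found by Garibaldi \cite{Ga}, who called them \emph{gifts}. A gift consists of a central simple algebra $A$ of degree 56, a symplectic involution $\s$, and a linear map $\pi\colon A\to A$, subject to five axioms. The main theorem of \cite{Ga} is an equivalence between gifts and adjoint groups of type $E_7$ over a field of characteristic $\ne2,3$. Two features of it are important: the Tits algebra $A$ is allowed to be nontrivial, and the axioms make no appeal to descent.

Later work has gone beyond such fields by giving up these features. Lurie \cite{Lu} and Luzgarev and Vavilov \cite{LV} described the split group over a ring through its invariants in dimension 56. Garibaldi, Petersson and Racine \cite[\S16]{GPR} introduced Freudenthal triple systems over any ring, and these were studied further by Alsaody \cite{Al}. They are \emph{defined} to be the forms of a split model, and they give only groups with trivial Tits algebra. For triple systems over fields of any characteristic, see also \cite{MW}.

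Here we keep both features and allow any base. We define a gift over a commutative ring $R$ by four identities with integer coefficients (see \ref{giftdef}), and we prove in Theorem \ref{main} that
\begin{quote}
\emph{over every commutative ring, and so over every scheme, taking automorphisms is an equivalence between gifts and adjoint group schemes of type $E_7$.}
\end{quote}
The first three identities are a form of Faulkner's axioms for ternary algebras \cite{Fa}. The fourth is $\bigwedge^{135}\pi=0$. No quadratic or cubic refinement of $\pi$ is needed at the primes 2 and 3.

There are two main difficulties. The first is that the identities might have unwanted solutions over rings with nilpotents. In Section \ref{recsec} we show that the split solution has no nontrivial deformations, in any residue characteristic. The second is that they might have unwanted solutions over an algebraically closed field. In characteristic $\ne2$ a known classification excludes this. In characteristic 2 we recover the weights of $E_7$ from the axioms, by way of the configuration of the 27 lines on a cubic surface (Section \ref{fieldsec}). The equivalence is proved in Section \ref{giftsec}.

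Our fourth identity takes the place of a trace identity in \cite{Ga}. In Section \ref{tracesec} we show that some such change is necessary. The trace identity admits an unwanted solution in characteristic 2, and also in characteristic 5, where the result of \cite{Ga} therefore needs to be amended.

\subsection*{Notations and conventions}
Rings are commutative with 1 and are otherwise arbitrary. We identify scalars with scalar operators. A bilinear form on a finitely generated projective module is \emph{nondegenerate} if it identifies the module with its dual. An involution on an Azumaya algebra is \emph{symplectic} if \'etale locally it is adjoint to a nondegenerate alternating form. An \emph{adjoint group of type $E_7$} over $R$ is a semisimple group scheme whose geometric fibers are adjoint of that type. The \emph{norm} of a vector $\beta$ in a lattice is $(\beta,\beta)$.

\section{Background on triple systems}\label{backsec}

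Let $V$ be a finitely generated projective $R$-module of positive rank with a nondegenerate alternating form $b$ and a trilinear product $xyz$. Put $D(x,y)z:=xyz$, and let $L\subseteq\End(V)$ be the span of the $D(x,y)$. A \emph{derivation} with \emph{multiplier} $\chi(d)\in R$ is a $d\in\End(V)$ such that
\begin{gather}
b(dx,y)+b(x,dy)=\chi(d)\,b(x,y),\label{der1}\\
[d,D(x,y)]=D(dx,y)+D(x,dy)-\chi(d)D(x,y).\label{der2}
\end{gather}
The derivations form a Lie algebra, $\chi$ is linear and vanishes on commutators, and a scalar $c$ is a derivation with multiplier $2c$.

\begin{defn}
We call $V$ a \emph{Faulkner system} if
\begin{description}
\item[F1] $xyz-yxz=b(x,y)z$,
\item[F2] $xyz-xzy=b(y,z)x$, and
\item[F3] $D(x,y)$ is a derivation with multiplier $b(x,y)$.
\end{description}
\end{defn}

These are the ternary algebras of \cite{Fa}, up to a sign and the order of the variables. In a Faulkner system, $L$ is an ideal in the Lie algebra of derivations, and $1\in L$ by F1.

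Identify $V\otimes V$ with $\End(V)$ via $\varphi(x\otimes y)z:=b(y,z)x$, and define a linear operator $\pi$ on $\End(V)$ by
\begin{equation}\label{pidef}
\pi(\varphi(x\otimes y)):=D(x,y).
\end{equation}
Thus $\im\pi=L$. In the presence of \eqref{der1}, condition \eqref{der2} says that $\ad d$ commutes with $\pi$. Multiplying $b$ and the product by the same unit gives a \emph{rescaled} system, which has the same $\pi$.

\begin{eg}\label{rooteg}(Cf.~\cite{Fa}, \cite{He}.)
Let $\Sigma$ be a root system of type $A_{29}$, $D_{16}$ or $E_8$, with roots of norm 2, root lattice $\La$ and highest root $\theta$. Set
\[
\Phi:=\{\alpha\in\Sigma\mid(\alpha,\theta)=0\},\qquad\Psi:=\{\la\in\Sigma\mid(\la,\theta)=1\}.
\]
In each case $|\Psi|=56$. For $\la\in\Psi$ put $\la':=\theta-\la\in\Psi$. If $\mu\in\Psi$ is neither $\la$ nor $\la'$, then $(\la,\mu)$ is 0 or 1.

The Chevalley algebra $\e$ over $\Z$ is spanned by root vectors $X_\alpha$ and elements $H_\beta$ ($\beta\in\La$), with $[X_\alpha,X_{-\alpha}]=H_\alpha$. Grade it by $(\,\cdot\,,\theta)$, and let $V:=\e_1$, with basis $u_\la:=X_\la$ ($\la\in\Psi$). With $F:=-X_{-\theta}$, define
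\[
[x,y]=b(x,y)X_\theta,\qquad xyz:=[[[F,x],y],z].
\]
Since $[F,X_\theta]=H_\theta$ acts as 1 on $V$, the Jacobi identity gives F1 and F2. Any $d\in\e_0$ satisfies $[d,X_\theta]=cX_\theta$ and $[d,F]=-cF$ for some $c$, so it acts as a derivation with multiplier $c$. For $d=[[F,x],y]$ one has $c=b(x,y)$, which is F3. Viewing elements of $\e_0$ as operators on $V$, we have
\begin{equation}\label{table}
D(u_\la,u_\mu)=\begin{cases}0&\text{if }(\la,\mu)\ge1,\\ \pm X_{\la+\mu-\theta}&\text{if }(\la,\mu)=0,\\ b(u_\la,u_{\la'})H_{\la'}&\text{if }\mu=\la'.\end{cases}
\end{equation}
(For the sign in the last line, apply both sides to $u_\la$ and use F2.) Every $\alpha\in\Phi$ occurs in the second line. So over any field, $\dim L$ lies between $|\Phi|$ and $|\Phi|+\operatorname{rank}\Sigma$, where $|\Phi|$ is 756, 366 or 126 respectively.
\end{eg}

\begin{eg}\label{Ceg}
If 2 is invertible, then $xyz:=\frac12\big(b(x,y)z+b(x,z)y+b(y,z)x\big)$ makes any $(V,b)$ a Faulkner system. Here $\pi$ is the identity on $\mathfrak{sp}(V)$, so $\dim L\ge1596$ when $V$ is a vector space of dimension 56.
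\end{eg}

From now until Section \ref{tracesec} we take $\Sigma=E_8$. We write $V^d$ for the resulting system, over any ring, and call it \emph{split}. The lattice $\La$ is even and unimodular, $\Phi$ has type $E_7$, and $\Psi$ is the set of weights of its minuscule representation. The highest weight $\omega_0\in\Psi$ and the simple roots of $\Phi$ form a basis of $\La$, and $\Psi$ spans $\La$. It follows that $\e_0$ acts faithfully modulo every prime, and that $L=\e_0$ is a free direct summand of $\End(V^d)$ of rank 134.

Any rescaling of $V^d$ by a unit $s$ is again split. Indeed, for a homomorphism $t\colon\La\to R^\times$ with $t(\theta)=s$, the map $u_\la\mapsto t(\la)u_\la$ is an isomorphism from the rescaled system to $V^d$.

We will use the following observation several times. For a prime $p$, a nonzero vector of $p\La$ has norm at least 8, whereas the difference of two elements of $\Psi$ has norm at most 6. Hence
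\begin{equation}\label{distinct}
\text{distinct elements of $\Psi$ are incongruent modulo $p\La$.}
\end{equation}

\begin{lem}\label{derlem}
Over any field $k$, if $d\in\End(V^d)$ and $\ad d$ commutes with $\pi$, then $d\in L$.
\end{lem}

\begin{pf}
We have $[d,L]\subseteq L$. As $\pi$ preserves the $\La$-grading of $\End(V^d)$, we may assume that $d$ is homogeneous, of degree $\beta$ say. If $\beta\ne0$, then by \eqref{distinct} there is a $\gamma\in\La$ with $(\beta,\gamma)\ne0$ in $k$, and $(\beta,\gamma)d=[H_\gamma,d]\in L$. If $\beta=0$, then $\ad d$ acts by a scalar on each $X_{-\alpha}$. After subtracting a linear combination of the $H_\gamma$, we may assume that $d$ kills $u_{\omega_0}$ and commutes with $X_{-\alpha}$ for all simple $\alpha\in\Phi$. These operators generate $V^d$ from $u_{\omega_0}$, so $d=0$.
\end{pf}

\section{Recognizing the split system}\label{recsec}

\begin{prop}\label{recog}
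Let $V$ be a Faulkner system over a ring $R$, with a basis $(v_\la)_{\la\in\Psi}$ such that
\begin{enumerate}
\item[(i)] $b(v_\la,v_\mu)=0$ unless $\mu=\la'$;
\item[(ii)] $D(v_\la,v_\mu)=0$ if $(\la,\mu)\ge1$;
\item[(iii)] $v_\la v_\mu v_\nu\in Rv_{\la+\mu+\nu-\theta}$ if $\la,\mu,\nu$ are pairwise orthogonal.
\end{enumerate}
Then $V$ is split.
\end{prop}

Note that $\la+\mu+\nu-\theta$ has norm 2 in case (iii), so it does lie in $\Psi$.

\medskip
\begin{pf}
Give $v_\la$ the degree $\la$, and let $H_\beta$ act on it by $(\beta,\la)$. If $\la,\mu,\nu$ are not pairwise orthogonal, then two of them have inner product $\ge1$, because $(\xi,\eta)+(\xi',\eta)=1$ for $\xi,\eta\in\Psi$. Using F1 and F2 to move those two factors to the front, we can express $v_\la v_\mu v_\nu$ in terms of $b$. This shows that $v_\la v_\mu v_\nu$ is always homogeneous of degree $\la+\mu+\nu-\theta$. So $L$ is spanned by operators with degrees in $\Phi\cup\{0\}$.

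Take $e=v_\la$, $f=v_{\la'}$ and $y=v_\nu$. Then $efy=b(f,y)e$ if $(\la,\nu)\ge1$, and $efy=b(e,y)f+b(e,f)y$ if $(\la',\nu)\ge1$. That is,
\begin{equation}\label{cartan}
D(v_\la,v_{\la'})=b(v_\la,v_{\la'})H_{\la'}.
\end{equation}

Next write a simple root $\alpha$ of $\Phi$ as $\la+\mu-\theta$ with $(\la,\mu)=0$. Put $e=v_\la$ and $y=v_\mu$, and choose $f\in Rv_{\la'}$, $z\in Rv_{\mu'}$ with $b(e,f)=b(y,z)=1$. The derivations $x_\alpha:=D(e,y)$ and $y_\alpha:=-D(f,z)$ have degrees $\pm\alpha$ and multiplier 0. By F1, F2 and \eqref{cartan}, $x_\alpha f=efy=y$ and $x_\alpha z=yze=e$. Hence
\[
[x_\alpha,y_\alpha]=-D(y,z)-D(f,e)=-H_{\mu'}-H_{\la'}+H_\theta=H_\alpha.
\]
For distinct simple roots, $[x_\alpha,y_\beta]=0$ because $\alpha-\beta\notin\Phi\cup\{0\}$. The same construction in $V^d$ yields the operators $\pm X_{\pm\alpha}$.

We now use the usual uniqueness argument for highest weight modules. If $\nu\in\Psi$ is not $\omega_0$, there is a simple $\alpha$ with $(\nu,\alpha)=-1$. The relation $[x_\alpha,y_\alpha]=H_\alpha$ then shows that $x_\alpha$ and $y_\alpha$ are mutually inverse maps between $Rv_\nu$ and $Rv_{\nu+\alpha}$. So $V$ is spanned by the vectors $y_Jv_{\omega_0}$, where $y_J$ is a monomial in the $y_\alpha$. Moreover, $v\in V$ is zero as soon as $x_Iv$ has zero $v_{\omega_0}$-coefficient for all monomials $x_I$ in the $x_\alpha$. The $v_{\omega_0}$-coefficient of $x_Iy_Jv_{\omega_0}$ is an integer determined by the commutation relations, so it is the same as in $V^d$. Therefore $y_Jv_{\omega_0}\mapsto y_Ju_{\omega_0}$ defines a graded isomorphism of modules $V\to V^d$ which intertwines the $x_\alpha$ and the $y_\alpha$.

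Identify the two modules. Each $X_\alpha$ ($\alpha\in\Phi$) is, up to sign, an iterated commutator of these operators, so it is a derivation with multiplier 0 for both systems. An invariant form satisfying (i) is determined by its value on $(v_{\omega_0},v_{\omega_0'})$. So after rescaling $V$ we may assume that the two forms agree. By (ii) and \eqref{cartan}, the two operators $D(v_\la,v_\mu)$ then agree whenever $(\la,\mu)\ne0$. If $(\la,\mu)=0$, put $\alpha=\la+\mu-\theta$. Then $X_\alpha v_\la=0$ and $X_\alpha v_{\la'}=cv_\mu$ for a unit $c$, so in both systems
\[
cD(v_\la,v_\mu)=[X_\alpha,D(v_\la,v_{\la'})].
\]
Thus the products agree.
\end{pf}

\begin{prop}\label{rigid}
Let $R$ be a henselian local ring with algebraically closed residue field $k$. If $V$ is a Faulkner system over $R$ and $V\otimes k$ is split, then $V$ is split.
\end{prop}

\begin{pf}
Identify $V\otimes k$ with $V^d$, and write $\bar L$ for the image of $L$ in $\End(V^d)$. Lift a basis of $\bar L$ to $L$ and extend it to a basis of $\End(V)$. This gives $\End(V)=L_1\oplus C$ with $L_1\subseteq L$. The linear map $d\mapsto[\ad d,\pi]$ vanishes on $L$. By Lemma \ref{derlem} it is injective on $C\otimes k$, hence on $C$. So $L=L_1$ is free and $L\otimes k=\bar L$.

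Let $p\ge0$ be the characteristic of $k$. Since $k$ has infinite dimension over its prime field, there is a homomorphism $\ell\colon\La\to k$ with kernel $p\La$. The operator $u_\la\mapsto\ell(\la)u_\la$ lies in $\bar L$ and has multiplier $\ell(\theta)$. Lift it to $h\in L$. By \eqref{distinct} and Hensel's lemma, $V$ has a basis $(v_\la)$ with $hv_\la=a_\la v_\la$, where $a_\la$ lifts $\ell(\la)$. We check the hypotheses of Proposition \ref{recog}.

We have $(a_\la+a_\mu-\chi(h))\,b(v_\la,v_\mu)=0$. The first factor reduces to $\ell(\mu-\la')$, so it is a unit unless $\mu=\la'$. This is (i). Likewise $h$ acts on $v_\la v_\mu v_\nu$ by a scalar lifting $\ell(\la+\mu+\nu-\theta)$, which gives (iii).

For (ii), suppose that $(\la,\mu)\ge1$, so that $\beta:=\la+\mu-\theta$ has norm 4 or 6. Then $\ad h$ acts on $D(v_\la,v_\mu)\in L$ by a scalar lifting $\ell(\beta)$. The eigenvalues of $\ad h$ on $L\otimes k$ are the $\ell(\gamma)$ for $\gamma\in\Phi\cup\{0\}$. So it is enough to see that $\beta-\gamma\notin p\La$ for such $\gamma$. Suppose otherwise. Since $\beta-\gamma$ is nonzero, of length at most $\sqrt6+\sqrt2<3\sqrt2$, we must have $p=2$. Also $\gamma\ne0$, as $\beta$ has norm less than 8. Vectors congruent modulo $2\La$ have norms congruent modulo 4, so $\beta$ has norm 6. Then $\beta=2\la-\theta$, and $\theta-\gamma$ is a vector of norm 4 in $2\La$, which is impossible.
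\end{pf}

\section{Algebraically closed fields}\label{fieldsec}

\begin{thm}\label{fieldthm}
Let $V$ be a $56$-dimensional Faulkner system over an algebraically closed field $k$. If $\dim L\le134$, then $V$ is split.
\end{thm}

\subsection*{Characteristic different from 2}
Here the product $[xyz]:=2xyz-b(x,y)z$ makes $V$ a symplectic triple system, which is simple because $b$ is nondegenerate \cite[2.4, 2.18]{El}. The simple symplectic triple systems over $k$ are listed by Elduque in \cite[2.21, 2.32]{El}. The list rests on \cite{Me} and \cite{FF} in characteristic $\ne3$, and on \cite{Br} in characteristic 3, where the additional systems have dimension 2 or 8. In dimension 56 it has just four members up to isomorphism, one each of symplectic, special, orthogonal and exceptional type. The four systems in Examples \ref{rooteg} and \ref{Ceg} have different values of $\dim L$. Therefore:
\begin{equation}\label{four}
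\text{if $\operatorname{char}k\ne2$, every $56$-dimensional system is one of these four.}
\end{equation}
Only the split one has $\dim L\le134$.

\subsection*{Characteristic 2}
For the rest of the section, $k$ has characteristic 2. If $d$ is a derivation, then so is $d^2$, with multiplier $\chi(d)^2$, because $\ad(d^2)=(\ad d)^2$. Consequently the semisimple part $d_s$ of $d$ is a derivation, and $\chi(d_s)=\chi(d)$.

\begin{lem}\label{ideal}
Let $V$ be a Faulkner system over $k$ of dimension $2m\ge6$. Suppose that $g$ is a nonscalar derivation with $\chi(g)=0$, and that for some $\varepsilon\in k$,
\[
[d,g]\in\varepsilon\chi(d)g+k\quad\text{for all }d\in L.
\]
Then there is an $m$-dimensional subspace $U$ with a nondegenerate symmetric bilinear form $B$ such that, for all $u,v\in U$, the operator
\[
u\wedge v\colon w\mapsto B(u,w)v+B(v,w)u
\]
on $U$ is the restriction of an element of $L$. If every $D(x,x)$ is a scalar, then $B$ is alternating.
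\end{lem}

\begin{pf}
By \eqref{der2} and the hypothesis, there is a bilinear form $c$ with
\begin{equation}\label{gid}
(gy)zw+y(gz)w=\varepsilon b(y,z)gw+c(y,z)w.
\end{equation}
Add the instances of \eqref{gid} for $(y,z,w)$, $(y,w,z)$ and $(z,w,y)$. By F1 and F2, the terms on the left pair off as follows:
\begin{align*}
(gy)zw+(gy)wz&=b(z,w)gy,\\
y(gz)w+(gz)wy&=b(y,gz)w+b(y,w)gz,\\
y(gw)z+z(gw)y&=b(y,gw)z+b(y,z)gw+b(z,gw)y.
\end{align*}
Writing $c'(y,z):=c(y,z)+b(y,gz)$, we obtain
\begin{multline*}
(1+\varepsilon)\big(b(z,w)gy+b(y,w)gz+b(y,z)gw\big)\\=c'(z,w)y+c'(y,w)z+c'(y,z)w.
\end{multline*}
Suppose that $\varepsilon\ne1$. Then $gy\in ky+kz+kw$ whenever $z,w\in y^\perp$ and $b(z,w)=1$. As $y^\perp$ contains two orthogonal hyperbolic planes, $gy\in ky$ for every $y$, and $g$ is a scalar. So in fact $\varepsilon=1$, and then $c'=0$.

The derivation $g^2$ commutes with $L$, so it is a scalar by the case $\varepsilon=0$ of the preceding argument. Adding a scalar to $g$ preserves the hypotheses, so we may assume that $g^2=0$. Now \eqref{gid} reads
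\begin{equation}\label{gid2}
[g,D(y,z)]=D(gy,z)+D(y,gz)=b(y,z)g+b(y,gz).
\end{equation}
Choosing $b(y,gz)=1$, we find $u=gD(y,z)u$ for $u\in\ker g$. So $U:=\ker g=\im g$ has dimension $m$. Since $b(gy,z)=b(y,gz)$, the formula $B(gy,gz):=b(y,gz)$ defines a nondegenerate symmetric form on $U$. For $u,w\in U$, \eqref{gid2} gives $D(u,w)=B(u,w)g$. Hence, if $v=gz$,
\[
D(u,z)w=uwz+b(z,w)u=(u\wedge v)w.
\]
The last claim follows from \eqref{gid2} with $y=z$.
\end{pf}

Now let $V$ be as in Theorem \ref{fieldthm}. The derivation $g=D(x,x)$ has multiplier 0, and $[d,g]=\chi(d)g+b(dx,x)$ by \eqref{der2} and F1. If $g$ were not a scalar, the lemma would give $\dim L\ge\binom{28}2=378$. So \emph{every $D(x,x)$ is a scalar}.

Let $\tor$ be a maximal commutative space of semisimple derivations. Since $L$ has an element of multiplier 1, we may choose $\tor$ so that the restriction of $\chi$ to it, which we also call $\chi$, is nonzero. Decompose $V=\bigoplus V_\la$ and $L=\bigoplus L_\alpha$ into weight spaces for $\tor$. Let $\Omega\subset\tor^*$ be the set of weights of $V$. For any $\la\in\tor^*$ put $m_\la:=\dim V_\la$ and $\la':=\la+\chi$. Then $b$ pairs $V_\la$ only with $V_{\la'}$, so $m_\la=m_{\la'}$. Also
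\[
D(V_\la,V_\mu)\subseteq L_{\la+\mu+\chi},
\]
and $\chi$ vanishes on $L_\alpha$ for $\alpha\ne0$. For $x\in V_\la$, the operator $D(x,x)$ is a scalar of weight $\chi$, so it is zero.

If a derivation $d$ commutes with $\tor$, then $d_s\in\tor$ by maximality. We write $\la(d):=\la(d_s)$ for $\la\in\tor^*$. This is additive in $\la$, and it is the only eigenvalue of $d$ on $V_\la$.

\begin{lem}\label{mult}
For $\la\in\Omega$, $m_\la$ is $1$, $2$ or $4$.
\end{lem}

\begin{pf}
Suppose that $m_\la\ge3$. The subspace $W:=V_\la\oplus V_{\la'}$ is a Faulkner system in its own right. Let $L_W\subseteq\End(W)$ be its Lie algebra, and let $N$ be the kernel of $\chi$ on $L_W$, an ideal of codimension 1. It is spanned by the restrictions to $W$ of those $d\in D(W,W)$ which have multiplier 0 and weight 0 or $\chi$. These restrictions are closed under commutators. Each has a single eigenvalue on $W$, because $d^2$ commutes with $\tor$ and $\la(d^2)=\la'(d^2)$. So each is $\ad$-nilpotent, and $N$ is nilpotent by Jacobson's form of Engel's theorem \cite[\S II.2]{Ja}. In particular, $L_W$ is solvable.

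We have $N\ne k$. For otherwise, taking $b(z,w)=1$ and $y\ne0$ orthogonal to $z$ and $w$ in $W$, we would get $y=yzw+ywz\in kz+kw$. So $N/k$ has a nonzero center. Let $g\in N$ represent an eigenvector in this center for an element of $L_W$ of multiplier 1. Lemma \ref{ideal} applies to $W$ and $g$, with $B$ alternating, so $m_\la$ is even. If $m_\la\ge6$, take $u_1,v_1,u_2,v_2,u_3,v_3$ to be part of a symplectic basis of $U$. The $u_i\wedge v_j$ induce all of $\mathfrak{gl}_3$ on the span of the $u_i$. This contradicts the solvability of $L_W$.
\end{pf}

A \emph{hyperbolic pair of weight $\nu$} is a pair $(e,f)\in V_\nu\times V_{\nu'}$ with $b(e,f)=1$. We write $h_\nu$ for $D(e,f)$, where $(e,f)$ is any such pair. It commutes with $\tor$, and $h_\nu e=e$ by F2. So $\nu(h_\nu)=\chi(h_\nu)=1$.

\begin{lem}\label{dimlem}
If $\nu\in\Omega$, $\alpha\in\tor^*\setminus\{0,\chi\}$ and $\alpha(h_\nu)\ne0$, then $\dim L_\alpha=2m_{\nu+\alpha}$.
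\end{lem}

\begin{pf}
Put $h=h_\nu=D(e,f)$. We show that $d\mapsto(de,df)$ is a bijection from $L_\alpha$ to $V_{\nu+\alpha}\oplus V_{\nu'+\alpha}$. If $de=df=0$, then $[d,h]=0$, and so $d=0$ because $\ad h$ is invertible on $L_\alpha$. For $y\in V_{\nu+\alpha}$ and $z\in V_{\nu'+\alpha}$, which are orthogonal to $e$ and $f$, F1 and F2 give
\[
D(f,y)\mapsto((h+1)y,\,0),\qquad D(e,z)\mapsto(0,\,hz).
\]
The operators $h+1$ on $V_{\nu+\alpha}$ and $h$ on $V_{\nu'+\alpha}$ both have the single eigenvalue $\alpha(h)$. So the map is onto.
\end{pf}

\begin{lem}
All the $m_\la$ for $\la\in\Omega$ are equal.
\end{lem}

\begin{pf}
Suppose that $0<m_\nu<m_\mu$, so that $m_\nu\le2$, and put $\alpha:=\nu+\mu$. One of $\alpha$, $\alpha+\chi$ is nonzero on $h_\nu$, so one of $L_\alpha$, $L_{\alpha+\chi}$ has dimension $2m_\mu$. If $\nu(h_\mu)\notin\{0,1\}$ for some choice of $h_\mu$, then both would have dimension $2m_\nu$. So $\nu(h_\mu)\in\{0,1\}$ always. The hyperbolic pairs of weight $\mu$ form an irreducible variety, on which $\nu(h_\mu)^{m_\nu}=\det(h_\mu|_{V_\nu})$ is a regular function. Hence $\nu(h_\mu)$ is a constant $a$. By density, the bilinear map
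\[
n(y,z):=\big(D(y,z)+a\,b(y,z)\big)\big|_{V_\nu}\qquad(y\in V_\mu,\ z\in V_{\mu'})
\]
takes only nilpotent values.

As $m_\nu\le2$, a linear space of nilpotent operators on $V_\nu$ has dimension at most 1. So if $n(y_0,z_0)\ne0$, the line it spans contains every $n(y,z_0)$. It then contains $n(y,z)$ whenever $n(y,z_0)\ne0$, and so for all $y,z$ by density. Thus in any case some nonzero $e\in V_\nu$ is killed by all the $n(y,z)$. Complete it to a hyperbolic pair $(e,f)$. As $e,f$ are orthogonal to $y,z$, the axioms give
\[
b(efy,z)=b(yef,z)=b(f,yez)=b(f,yze)=a\,b(y,z).
\]
So $\mu(h_\nu)=a$ for $h_\nu=D(e,f)$, and $\alpha(h_\nu)=a+1=\alpha(h_\mu)$. One of $\alpha$, $\alpha+\chi$ is therefore nonzero on both $h_\nu$ and $h_\mu$. Lemma \ref{dimlem} gives $2m_\mu=2m_\nu$, a contradiction.
\end{pf}

\subsection*{The 27 lines}
Let $m\in\{1,2,4\}$ be the common multiplicity. The group $\Gamma:=\{\gamma\in\tor^*\mid\Omega+\gamma=\Omega\}$ is a finite 2-group containing $\chi$. So $\Omega$ is a union of $r$ cosets of $\Gamma$, where
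\[
r=\frac{56}{m|\Gamma|}\in\{7,14,28\}.
\]
Let $\la,\mu\in\Omega$ lie in different cosets. By Lemma \ref{dimlem} for $h_\la$, one of $L_{\la+\mu}$, $L_{\la+\mu+\chi}$ has dimension $2m$. By the same lemma for a $\nu\in\Omega$ with $\nu+\la+\mu\notin\Omega$, one of them is zero. Define $\pair{\la,\mu}\in\F_2$ to be 1 if $L_{\la+\mu+\chi}=0$, and 0 otherwise. Then
\begin{equation}\label{vanish}
\pair{\la,\mu'}=\pair{\la,\mu}+1,\qquad\text{and }D(V_\la,V_\mu)=0\text{ if }\pair{\la,\mu}=1.
\end{equation}

Put $\beta:=\la+\mu+(1+\pair{\la,\mu})\chi$, so that $L_\beta\ne0=L_{\beta+\chi}$, and let $\nu\in\Omega$. By Lemma \ref{dimlem}, $\beta(h_\nu)\ne0$ implies $\nu+\beta\in\Omega$, and $\beta(h_\nu)\ne1$ implies $\nu+\beta\notin\Omega$. So $\beta(h_\nu)$ is 1 if $\nu+\beta\in\Omega$ and is 0 otherwise. Taking $\nu=\la$ gives
\begin{equation}\label{eigen}
\mu(h_\la)=1+\pair{\la,\mu}.
\end{equation}
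Taking $\nu$ in a third coset and using \eqref{eigen} gives
\begin{equation}\label{triple}
\la+\mu+\nu\in\Omega\iff\pair{\la,\mu}+\pair{\la,\nu}+\pair{\mu,\nu}=0.
\end{equation}

We claim that some four distinct cosets in $\Omega$ have sum zero in $\tor^*/\Gamma$. If not, the $\binom r2$ sums of two distinct cosets are all different. Half of the elements of each such sum are weights of $L$ of multiplicity $2m$. Then $\dim L\ge\binom r2m|\Gamma|=28(r-1)\ge168$, contrary to hypothesis.

Fix $\omega$ in one of four such cosets. Define a geometry whose \emph{points} are the $r-1$ cosets in $\Omega$ other than $\omega+\Gamma$, and whose \emph{lines} are the triples of points with sum $\omega+\Gamma$. There is at least one line, and two points lie on at most one line. Distinct points $\la+\Gamma$ and $\mu+\Gamma$ are collinear exactly when $\omega+\la+\mu\in\Omega$. In particular no point $\la+\Gamma$ is collinear with all the others, for then $\omega+\la$ would belong to $\Gamma$.

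Let $\la_1,\la_2,\la_3$ represent the points of a line, with $\omega+\sum\la_i=0$, and let $\nu$ represent a point off the line. Evaluating the relation at $h_\omega$ and at $h_\nu$, we get from \eqref{eigen}
\[
\sum\pair{\omega,\la_i}=0,\qquad\pair{\omega,\nu}+\sum\pair{\la_i,\nu}=0.
\]
So $\sum_i\big(\pair{\omega,\la_i}+\pair{\omega,\nu}+\pair{\la_i,\nu}\big)=0$. By \eqref{triple}, the point $\nu+\Gamma$ is collinear with one or all of the three points.

We now quote a theorem of Shult and Seidel (\cite{Sh}, \cite{Se}; see \cite[Ch.~7]{Ca}). \emph{Suppose that a finite geometry has at least one line, that each line has three points, that two points lie on at most one line, that a point off a line is collinear with one or all of its points, and that no point is collinear with all the others. Then it is the geometry of points and lines of a nonsingular quadric over $\F_2$.}

Such a quadric has 9, 15, 27 or at least 35 points, and only the elliptic quadric in $\mathbb P^5$ has 27. As $r-1\in\{6,13,27\}$, our geometry is that quadric. Thus $r=28$, $m=1$ and $\Gamma=\{0,\chi\}$. Each point has a unique representative $\la$ with $\pair{\omega,\la}=1$. By \eqref{triple}, two such representatives $\la,\mu$ give collinear points exactly when $\pair{\la,\mu}=0$.

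The same geometry is formed by the 27 elements $\xi\in\Psi$ with $(\omega_0,\xi)=1$, the lines being the pairwise orthogonal triples. (This is the classical configuration of the 27 lines and 45 tritangent planes of a cubic surface.) An isomorphism between the two geometries extends to a bijection $j\colon\Psi\to\Omega$ with $j\omega_0=\omega$ and $j(\xi')=(j\xi)'$. By \eqref{vanish}, $\pair{j\xi,j\eta}=(\xi,\eta)$ for $\eta\ne\xi,\xi'$. Together with \eqref{eigen} and $\nu(h_\nu)=1$, $\nu'(h_\nu)=0$, this gives
\begin{equation}\label{jform}
(j\xi)(h_{j\eta})=1+(\xi,\eta)\quad\text{in $\F_2$, for all }\xi,\eta\in\Psi.
\end{equation}

Let $v_\xi$ span $V_{j\xi}$. Condition (i) of Proposition \ref{recog} holds, and (ii) follows from \eqref{vanish} and $D(v_\xi,v_\xi)=0$. For (iii), let $\la,\mu,\nu\in\Psi$ be pairwise orthogonal with $v_\la v_\mu v_\nu\ne0$. The weight $j\la+j\mu+j\nu+\chi$ of this product is $j\kappa$ for some $\kappa\in\Psi$. By \eqref{jform},
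\[
(\kappa,\eta)\equiv(\la+\mu+\nu-\theta,\eta)\pmod2\quad\text{for all }\eta\in\Psi.
\]
Since $\Psi$ spans the unimodular lattice $\La$, \eqref{distinct} gives $\kappa=\la+\mu+\nu-\theta$. So $V$ is split, and Theorem \ref{fieldthm} is proved.\hfill$\square$

\section{Gifts}\label{giftsec}

Let $A$ be an Azumaya $R$-algebra with a symplectic involution $\s$. We borrow some notation from \cite[\S8.B]{KMRT} and \cite[\S3]{Ga}. The map $\Sand\colon A\otimes A\to\End_R(A)$ given by $\Sand(a\otimes c)(x)=axc$ is bijective, so there is a unique operator $\s_2$ on $A\otimes A$ with $\Sand(\s_2u)=\Sand(u)\circ\s$. For linear $f\colon A\to A$, define $\widehat f\colon A\otimes A\to A$ by $\widehat f(a\otimes c):=f(a)c$.

\begin{defn}\label{giftdef}
A \emph{gift} over $R$ is a triple $\G=(A,\s,\pi)$, where $A$ is an Azumaya $R$-algebra of degree 56, $\s$ is a symplectic involution on $A$, and $\pi\colon A\to A$ is $R$-linear, such that for all $a,c\in A$:
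\begin{description}
\item[G1] $\pi(a)+\s\pi(a)=\pi(a)+\pi\s(a)=-\Trd(a)$,
\item[G2] $\widehat\pi+\widehat\pi\s_2=\widehat{\Id}$,
\item[G3] $[\pi(a),\pi(c)]=\pi([\pi(a),c])$, and
\item[G4] $\bigwedge^{135}\pi=0$.
\end{description}
An isomorphism of gifts is an algebra isomorphism which commutes with $\s$ and $\pi$.
\end{defn}

Over a field, G4 says that $\pi$ has rank at most 134. The normalization differs from that of \cite{Ga}: the operator used there is our $2\pi+\Trd$.

\begin{lem}\label{dict}
Suppose that $A=\End(V)$ and that $\s$ is adjoint to a nondegenerate alternating form $b$. Then $\pi$ satisfies {\rm G1--G3} if and only if the product defined by \eqref{pidef} makes $V$ a Faulkner system.
\end{lem}

\begin{pf}
We have $\s\varphi(x\otimes y)=-\varphi(y\otimes x)$ and $\Trd\varphi(x\otimes y)=-b(x,y)$. So G1 amounts to F1 together with \eqref{der1} for the operators $D(x,y)$, with multiplier $b(x,y)$. Granting this, G3 is \eqref{der2} for the same operators. Finally, let $u=\varphi(x\otimes y)\otimes\varphi(z\otimes w)$. Then $\s_2u=-\varphi(x\otimes z)\otimes\varphi(y\otimes w)$, so
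\[
(\widehat\pi+\widehat\pi\s_2-\widehat{\Id})(u)=\varphi\big((xyz-xzy-b(y,z)x)\otimes w\big).
\]
Hence G2 is F2.
\end{pf}

In particular $V^d$ gives a gift $\G^d$ over $\Z$, and so over every ring, which we call \emph{split}. The other two systems in Example \ref{rooteg} show that G4 cannot be omitted over any nonzero ring.

\subsection*{Automorphisms}
Let $M$ be the Levi subgroup with root system $\Phi$ in the Chevalley group scheme of type $E_8$ over $\Z$. Its center is $\theta^\vee(\mathbb G_m)$, and the quotient $G^d$ by the center is the split adjoint group of type $E_7$. The group $M$ acts on $V^d=\e_1$, and it multiplies $X_\theta$ and $F$ by the characters $\theta$ and $-\theta$. So it multiplies $b$ and the product by $\theta$, and conjugation by $M$ preserves $\s$ and $\pi$. The center acts by scalars, so we get a homomorphism $G^d\to\Aut(\G^d)$. The next statement is close to results in \cite{Lu}, \cite{LV} and \cite[\S16]{GPR}; we give a proof in the present setting.

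\begin{prop}\label{autprop}
The map $G^d\to\Aut(\G^d)$ is an isomorphism of group schemes over $\Z$.
\end{prop}

\begin{pf}
Since $G^d$ is flat, it suffices by \cite[17.9.5]{EGA} to work over an algebraically closed field $k$. Put $H:=\Aut(\G^d)\subseteq PGL(V^d)$. The Lie algebra of $G^d$ is $\e_0/kH_\theta=L/k$, and it maps isomorphically onto that of $H$ by Lemma \ref{derlem}. So the kernel is \'etale and normal, hence central, hence trivial. Comparing dimensions, $H$ is smooth with identity component $G^d$.

All automorphisms of $G^d$ are inner, so it remains to show that an element of $H(k)$ centralizing $G^d$ is trivial. A lift of it to $GL(V^d)$ commutes with $M(k)$ up to a character. It therefore commutes with the derived group of $M(k)$. That group acts irreducibly, as $V^d$ is minuscule, so the lift is a scalar.
\end{pf}

\subsection*{The equivalence}

\begin{thm}\label{main}
Let $R$ be any commutative ring.
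\begin{enumerate}
\item Every gift over $R$ is split by an \'etale cover. This remains true if {\rm G4} is assumed only modulo each maximal ideal of $R$.
\item For a gift $\G$, the group scheme $\Aut(\G)$ is adjoint of type $E_7$. The functor $\G\mapsto\Aut(\G)$ is an equivalence from the groupoid of gifts over $R$ to the groupoid of adjoint groups of type $E_7$ over $R$, compatible with base change.
\end{enumerate}
\end{thm}

\begin{pf}
(1) Let $\G=(A,\s,\pi)$ satisfy G1--G3, and G4 modulo each maximal ideal. The functor $I:=\Isom(\G^d,\G)$ is an affine $R$-scheme of finite presentation. Fix a maximal ideal $\mathfrak m$. There is a flat local homomorphism $R_{\mathfrak m}\to R'$ where $R'$ is henselian with algebraically closed residue field $k$ (henselize the ring provided by \cite[Tag 03C3]{St}). Since $R'$ is strictly henselian, $(A,\s)\otimes R'$ is of the form considered in Lemma \ref{dict}. So $\G\otimes R'$ comes from a Faulkner system $V$ over $R'$. The system $V\otimes k$ is split by Theorem \ref{fieldthm}, and then $V$ is split by Proposition \ref{rigid}.

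By Proposition \ref{autprop}, $I_{R'}\cong G^d_{R'}$ is smooth and surjective over $R'$. By faithfully flat descent, the same holds for $I$ over each $R_{\mathfrak m}$, and so over $R$. A smooth surjective morphism has a section over an \'etale cover.

(2) Algebras and linear maps descend, and the axioms can be checked locally. So by (1), gifts form a stack for the \'etale topology in which every object is locally isomorphic to $\G^d$. Adjoint groups of type $E_7$ form a stack in which every object is locally isomorphic to $G^d$, and conjugation is an isomorphism $G^d\to\Aut(G^d)$ \cite[XXII--XXIV]{SGA}. By Proposition \ref{autprop}, $\G\mapsto\Aut(\G)$ is a morphism from the first stack to the second which induces an isomorphism $\Aut(\G^d)\to\Aut(G^d)$. Both stacks are thereby identified with the stack of $G^d$-torsors, and the morphism is an equivalence.
\end{pf}

\begin{rmk}
The theorem is an equivalence of stacks, so it holds over any base scheme. By descent from the split case, $\im\pi$ is a direct summand of $A$ of rank 134, the Lie algebra of $\Aut(\G)$ is $\im\pi/R$, and $A$ is the Tits algebra attached to the 56-dimensional representation.
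\end{rmk}

The torsors under the simply connected group are described in \cite{GPR} as forms of a split model. We can now describe them by identities.

\begin{cor}
Over any ring, the groupoid of Faulkner systems of rank $56$ with $\bigwedge^{135}\pi=0$ is equivalent to the groupoid of torsors under the split simply connected group of type $E_7$.
\end{cor}

\begin{pf}
The proof of Theorem \ref{main}(1) shows that these systems are the \'etale forms of $V^d$, once we know that $\Aut(V^d)$ is smooth. By Proposition \ref{autprop}, the preimage of $\Aut(\G^d)$ in $GL(V^d)$ is $M$. Hence $\Aut(V^d)$ is the kernel of $\theta\colon M\to\mathbb G_m$. As $\theta$ generates the character group of $M$, this kernel is the derived group of $M$, which is simply connected of type $E_7$.
\end{pf}

\section{The trace identity}\label{tracesec}

Suppose that $(A,\s,\pi)$ satisfies G1--G3. Then $\pi$ preserves $\Skew(A,\s)=\{a\mid\s(a)=-a\}$. Consider the condition
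\begin{equation}\label{TI}
\pi^2=12\pi\quad\text{on }\Skew(A,\s).
\end{equation}
When 2 is invertible, the trace form on $\Skew(A,\s)$ is nondegenerate and $\pi$ is self-adjoint for it. So \eqref{TI} is then the trace identity of \cite[\S2]{Ga}, in our normalization.

\begin{prop}\label{traceprop}
Every gift satisfies \eqref{TI}. Conversely, suppose that $10$ is invertible in $R$ and that $(A,\s,\pi)$ satisfies {\rm G1--G3} and \eqref{TI}. Suppose also that $\pi$ is not the identity on $\Skew(A,\s)$ modulo any maximal ideal containing $11$. Then $(A,\s,\pi)$ is a gift.

Over every field of characteristic $2$ or $5$, there is a triple which satisfies {\rm G1--G3} and \eqref{TI}, has $\pi\ne\Id$ on $\Skew(A,\s)$, and is not a gift.
\end{prop}

\begin{pf}
We compute over $\Z$ in the three systems of Example \ref{rooteg}. Let $w_\nu=\pm u_{\nu'}$ satisfy $b(w_\nu,u_\nu)=1$, so that $D(u_\nu,w_\nu)=-H_{\nu'}$ by \eqref{table}. For $\alpha\in\Phi$ we have $X_\alpha=\sum\varphi(X_\alpha u_\nu\otimes w_\nu)$, where the sum runs over the $\nu\in\Psi$ with $(\nu,\alpha)=-1$. For each such $\nu$, $X_\alpha w_\nu=0$, and so
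\[
D(X_\alpha u_\nu,w_\nu)=[X_\alpha,-H_{\nu'}]=X_\alpha.
\]
Thus $\pi(X_\alpha)=n_\alpha X_\alpha$, where $n_\alpha$ is the number of these $\nu$.

For $E_8$, $n_\alpha=12$. Over $\mathbb Q$, the image of $\Skew(A,\s)$ under $\pi$ is the simple Lie algebra of type $E_7$, on which $\pi$ acts as a scalar by G3. So \eqref{TI} holds over $\Z$, and by Theorem \ref{main} it holds in every gift.

For $D_{16}$, some $n_\alpha$ is 4, and then $(\pi^2-12\pi)X_\alpha=-32X_\alpha$.

For $A_{29}$, we have $V=U\oplus U^*$ with $U$ of rank 28. The skew elements are the sum of $\mathfrak{gl}(U)$ and the symmetric tensors in $U\otimes U$ and $U^*\otimes U^*$. By \eqref{table}, $\pi$ kills the last two summands. Here $n_\alpha=2$, and the diagonal matrix unit of $\mathfrak{gl}(U)$ indexed by $\la$ is sent to $H_\la-H_{\la'}$. So $\pi(a)=2a+\tr(a)$ on $\mathfrak{gl}(U)$, whence
\[
(\pi^2-12\pi)(a)=-20\,(a-\tr(a)).
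\]
This system therefore satisfies \eqref{TI} over a field exactly when the characteristic is 2 or 5. It violates G4, which proves the last claim.

Finally, the system of Example \ref{Ceg} has $\pi=\Id$ on $\Skew(A,\s)$, so it satisfies \eqref{TI} only in characteristic 11. By \eqref{four}, the hypotheses of the converse force the system to be split over the algebraic closure of each residue field. Now apply Theorem \ref{main}(1).
\end{pf}

\begin{rmk}
The system of type $A_{29}$ is the degenerate triple system of \cite{Ga}. It is excluded in \cite[\S2]{Ga} by exhibiting elements on which the trace identity fails by 20, and this number vanishes in characteristic 5. So the axioms of that paper need to be supplemented in characteristic 5. Adding G4 suffices.
\end{rmk}

\begin{thebibliography}{KMRT}

\bibitem[Al]{Al} S.~Alsaody, \emph{Groups of type $E_6$ and $E_7$ over rings via Brown algebras and related torsors}, J. Algebra \textbf{656} (2024), 24--46.

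\bibitem[Br]{Br} G.~Brown, \emph{Freudenthal triple systems of characteristic three}, Algebras Groups Geom. \textbf{1} (1984), 399--441.

\bibitem[Ca]{Ca} P.~J. Cameron, \emph{Projective and polar spaces}, QMW Maths Notes 13, Queen Mary and Westfield College, London.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, part 4, Publ. Math. IH\'ES \textbf{32} (1967).

\bibitem[El]{El} A.~Elduque, \emph{New simple Lie superalgebras in characteristic 3}, J. Algebra \textbf{296} (2006), 196--233.

\bibitem[Fa]{Fa} J.~R. Faulkner, \emph{A construction of Lie algebras from a class of ternary algebras}, Trans. Amer. Math. Soc. \textbf{155} (1971), 397--408.

\bibitem[FF]{FF} J.~R. Faulkner and J.~C. Ferrar, \emph{On the structure of symplectic ternary algebras}, Indag. Math. \textbf{34} (1972), 247--256.

\bibitem[Ga]{Ga} R.~S. Garibaldi, \emph{Groups of type $E_7$ over arbitrary fields}, Comm. Algebra \textbf{29} (2001), 2689--2710; arXiv:math/9811056.

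\bibitem[GPR]{GPR} S.~Garibaldi, H.~P. Petersson, and M.~L. Racine, \emph{Albert algebras over $\Z$ and other rings}, Forum Math. Sigma \textbf{11} (2023), e18.

\bibitem[He]{He} F.~W. Helenius, \emph{Freudenthal triple systems by root system methods}, J. Algebra \textbf{357} (2012), 116--137.

\bibitem[Ja]{Ja} N.~Jacobson, \emph{Lie algebras}, Interscience, New York, 1962.

\bibitem[KMRT]{KMRT} M.-A. Knus, A.~Merkurjev, M.~Rost, and J.-P. Tignol, \emph{The book of involutions}, Amer. Math. Soc., Providence, 1998.

\bibitem[Lu]{Lu} J.~Lurie, \emph{On simply laced Lie algebras and their minuscule representations}, Comment. Math. Helv. \textbf{76} (2001), 515--575.

\bibitem[LV]{LV} A.~Luzgarev and N.~Vavilov, \emph{Normalizer of the Chevalley group of type $E_7$}, arXiv:1605.04433.

\bibitem[Me]{Me} K.~Meyberg, \emph{Eine Theorie der Freudenthalschen Tripelsysteme I, II}, Indag. Math. \textbf{30} (1968), 162--190.

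\bibitem[MW]{MW} B.~M\"uhlherr and R.~M. Weiss, \emph{Freudenthal triple systems in arbitrary characteristic}, J. Algebra \textbf{520} (2019), 237--275.

\bibitem[Se]{Se} J.~J. Seidel, \emph{On two-graphs and Shult's characterization of symplectic and orthogonal geometries over $GF(2)$}, T.H.-Report 73-WSK-02, Eindhoven, 1973.

\bibitem[SGA3]{SGA} M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en groupes III}, Lecture Notes in Math. 153, Springer, 1970.

\bibitem[Sh]{Sh} E.~E. Shult, \emph{Characterizations of certain classes of graphs}, J. Combin. Theory Ser. B \textbf{13} (1972), 142--167.

\bibitem[St]{St} The Stacks Project Authors, \emph{The Stacks Project}, \texttt{stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
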